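\documentclass{article}
\usepackage{amssymb}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\ri}{{\rm ri\,}}
\newcommand{\cl}{{\rm cl\,}}
\newcommand{\conv}{{\rm conv\,}}

\begin{document}
\title{A short proof of Rokhlin's no-arbitrage criterion
under transaction costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rokhlin showed that the null strategies of an adapted sequence of closed
convex cones form a linear space iff a backward recursion of conditional
supports has nonempty values. We prove both implications by a single
induction, using the fact that a convex cone is a linear space iff its
kernel and its image under a linear map are. The criteria for robust
no-arbitrage are then derived without appeal to any fundamental theorem of
asset pricing.
\end{abstract}

{\bf Introduction.} In a frictionless discrete-time market the absence of
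arbitrage can be read off the conditional supports of the price increments
\cite{JS98}. For Kabanov's model with transaction costs \cite{K99},
Rokhlin \cite{R08} found a test of the same kind for Schachermayer's robust
no-arbitrage condition NA$^r$ \cite{S04}. His main theorem (Theorem 1 below)
concerns arbitrary closed convex cones. It says that certain recursively
defined random sets $W_t$ are nonempty exactly when the {\it null
strategies}, the sequences of trades with zero sum, form a linear space.
The latter property had been linked to NA$^r$ in \cite{S04}, \cite{KRS03}.

The proof in \cite{R08} uses seven lemmas, four of which are separate
inductions in time, and then argues by contradiction in each direction.
We know of no other direct proof. Later papers quote the result \cite{KM19}
or study related recursions without a reference measure \cite{BZ16},
\cite{BS18}. For solvency cones there is also an indirect route, through
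the martingale selection theorem \cite{R07a} and the results of \cite{S04},
\cite{KRS03}. It needs both the Dalang--Morton--Willinger theorem and the
closedness of the set of hedgeable claims.

In Section 1 we map a null strategy starting at time $t$ to its first trade.
The kernel of this map consists of the null strategies starting at $t+1$.
The image is the set of selectors of one random cone in $\mathbf R^d$, and
this cone is a linear space precisely where $W_t\neq\emptyset$. Hence the
equivalence itself passes from $t+1$ to $t$. There is no need to follow
partial sums of a strategy through the orthogonal complements $W_t^\perp$,
which is the work done by Lemmas 5--7 of \cite{R08} and by its two
concluding arguments. We use only textbook facts on convex sets and on
closed-valued measurable maps.

Several ingredients are known. The duality (\ref{dual}) and the splitting of
$W_t^*$ into a present and a future part come from
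\cite[Lemmas 1--3]{R08}; see also \cite{BZ16} and
\cite[Proposition 7.1]{LM17}. We reprove them, obtaining the duality from a
minimality property that identifies the conditional support with the
conditional closure of \cite{EL20}. First trades of null strategies appear
in \cite{KM19}, for another purpose, as reversible transactions. Lemmas 2
and 3 are elementary, and we claim only the way they are combined.

In Section 2 we deduce the criterion for NA$^r$. We also prove the
implications that \cite{R08} takes from \cite{S04}, \cite{KRS03}; a reader
who accepts them needs only Section 1. Section 3 treats the model with a
bank account.

\medskip
{\bf 1. Key theorem.}
\setcounter{section}{1}
We write $\cl A$, $\ri A$, $\conv A$ for the closure, relative interior and
convex hull of $A\subset\mathbf R^d$. Cones contain the origin, and
$A^*=\{x:\langle x,w\rangle\ge 0,\ w\in A\}$. A convex cone $N$ is called
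{\it linear} if it is a linear space, that is, if $N=-N$. We use the
following facts from \cite[Sections 6, 14 and Corollary 16.4.2]{R70}.
\begin{itemize}
\item[(C1)] For convex sets, $\ri(\cl A)=\ri A$ and
$\ri(A-B)=\ri A-\ri B$. For a convex cone, $A^{**}=\cl A$.
\item[(C2)] If $A$, $B$ are closed convex cones and $\ri A\cap\ri B$ is
nonempty, then this set equals $\ri(A\cap B)$, its closure is $A\cap B$,
and $(A\cap B)^*=A^*+B^*$.
\end{itemize}

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t=0}^T,\mathbf P)$ be a filtered
probability space and let $\mathcal H\subset\mathcal F$ be a
$\sigma$-algebra. All $\sigma$-algebras are complete. A set-valued map $F$
is called closed (conic) if its values are closed (are cones). It is
$\mathcal H$-measurable if $\{F\cap V\neq\emptyset\}\in\mathcal H$ for all
open $V$. For any $F$, let $L^0(F,\mathcal H)$ be the set of
$\mathcal H$-measurable vectors lying in $F$ a.s. We use two standard facts
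\cite[Sections 14.A, 14.B]{RW98}.
\begin{itemize}
\item[(M1)] A closed map $F$ is $\mathcal H$-measurable iff
$\{F\neq\emptyset\}\in\mathcal H$ and on this set
$F=\cl\{f_1,f_2,\dots\}$ for some $\mathcal H$-measurable selectors $f_i$
(a {\it Castaing representation}).
\item[(M2)] Measurability of closed maps is preserved by finite
intersections, closed convex hulls, conjugation, and preimages under affine
maps with measurable coefficients.
\end{itemize}
A {\it rational ball} is an open ball with rational centre and radius. The
complement of a closed set is the union of the rational balls that miss it.
In particular, the event on which two closed measurable maps coincide is
measurable.

Let $F$ be closed, $\mathcal F$-measurable and nonempty a.s., and let
$\mathbf P^*(\omega,\cdot)$ be its regular conditional distribution, given
$\mathcal H$, on the space of nonempty closed sets. Following \cite{R05},
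for open $V$ put
$\mu(\omega,V)=\mathbf P^*(\omega,\{D:D\cap V\neq\emptyset\})$.
This is a version of $\mathbf P(F\cap V\neq\emptyset\,|\,\mathcal H)$ which
is monotone and countably subadditive in $V$. Its {\it support}
$\mathcal K=\mathcal K(F,\mathcal H)$ consists of the points all of whose
open neighbourhoods $V$ have $\mu(V)>0$. An open set that misses
$\mathcal K$ is covered by countably many $\mu$-null open sets, so
\begin{equation}\label{hit}
\mathcal K\cap V=\emptyset\ \Longleftrightarrow\ \mu(V)=0 .
\end{equation}
Thus the closed map $\mathcal K$ is nonempty and $\mathcal H$-measurable.
If $\mathbf P(F=\emptyset)>0$, then by convention
$\mathcal K(F,\mathcal H)\equiv\emptyset$.

Let $G_t$, $t=0,\dots,T$, be $\mathcal F_t$-measurable maps whose values
are closed convex cones in $\mathbf R^d$. Put $W_T=G_T^*$ and, for $t<T$,
\begin{equation}\label{rec}
Y_t=\cl(\conv\mathcal K(W_{t+1},\mathcal F_t)),\qquad
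W_t=\cl(\ri G_t^*\cap\ri Y_t).
\end{equation}
The measurability of $W_t$, which this recursion requires, will be obtained
in the course of the proof.

\begin{teo}[Rokhlin] The following are equivalent:
\begin{itemize}
\item[\rm (a)] whenever $x_t\in L^0(-G_t,\mathcal F_t)$ and
$\sum_{t=0}^T x_t=0$, we have $x_t\in L^0(G_t\cap(-G_t),\mathcal F_t)$ for
all $t$;
\item[\rm (b)] $W_t\neq\emptyset$ a.s. for $t=0,\dots,T-1$.
\end{itemize}
\end{teo}

We need three short lemmas.

\begin{lem} Let $F$ be closed, $\mathcal F$-measurable and nonempty a.s.
For every closed $\mathcal H$-measurable map $D$,
\begin{equation}\label{min}
F\subset D\ \mbox{a.s.}\ \Longleftrightarrow\
\mathcal K(F,\mathcal H)\subset D\ \mbox{a.s.}
\end{equation}
If $F$ is conic, then $Y=\cl(\conv\mathcal K(F,\mathcal H))$ is a.s. a cone
and
\begin{equation}\label{dual}
L^0(F^*,\mathcal H)=L^0(Y^*,\mathcal H).
\end{equation}
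\end{lem}
{\it Proof.} For a rational ball $B$ we have
$$\mathbf P(D\cap B=\emptyset,\ F\cap B\neq\emptyset)
 =\mathbf E\left(I_{\{D\cap B=\emptyset\}}\,\mu(B)\right).$$
The left side vanishes for all $B$ iff $F\subset D$ a.s. By (\ref{hit}),
the right side vanishes for all $B$ iff $\mathcal K\subset D$ a.s. This
proves (\ref{min}).

In particular, $F\subset\mathcal K$ a.s. If $F$ is conic, then
$F\subset\lambda^{-1}\mathcal K$ for each rational $\lambda>0$, and
(\ref{min}) gives $\lambda\mathcal K\subset\mathcal K$ a.s. Hence the closed
set $\mathcal K$ is a.s. a cone, and so is $Y$. To get (\ref{dual}), apply
(\ref{min}) to the closed convex set $D=\{w:\langle x,w\rangle\ge 0\}$,
where $x$ is $\mathcal H$-measurable. \hfill$\Box$

\begin{lem} Let $A,B\subset\mathbf R^d$ be closed convex cones. Then
$\ri A\cap\ri B\neq\emptyset$ iff $A^*\cap(-B^*)$ is linear.
\end{lem}
{\it Proof.} By (C1), the first condition says that $0$ is a relative
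interior point of the cone $\cl(A-B)$, that is, that this cone is linear.
A closed convex cone is linear iff its conjugate is, and
$(A-B)^*=A^*\cap(-B^*)$. \hfill$\Box$

\begin{lem} Let $N$ be a convex cone in a vector space and let $p$ be a
linear map on that space. Then $N$ is linear iff $N\cap\ker p$ and $p(N)$
are linear.
\end{lem}
{\it Proof.} Necessity is clear. Conversely, given $x\in N$, choose
$x'\in N$ with $p(x')=-p(x)$. Then $x+x'\in N\cap\ker p$, so
$-(x+x')\in N$ and $-x=x'-(x+x')\in N$. \hfill$\Box$

\medskip
{\it Proof of Theorem 1.} Consider the convex cones
$$N_t=\Bigl\{(x_t,\dots,x_T):\ x_s\in L^0(G_s,\mathcal F_s),\
  \sum_{s=t}^T x_s=0\Bigr\},$$
$$R_t=L^0(\mathbf R^d,\mathcal F_t)\cap\sum_{s=t}^T L^0(G_s,\mathcal F_s).$$
After a change of sign, (a) says that $N_0$ is linear. By the convention on
empty values, (b) says that $W_0\neq\emptyset$ a.s. So it suffices to prove
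the following claim by backward induction.

\begin{quote}
{\it The map $W_t$ is $\mathcal F_t$-measurable. It is nonempty a.s. iff
$N_t$ is linear. In that case it is a.s. a convex cone and
$R_t=L^0(W_t^*,\mathcal F_t)$.}
\end{quote}

For $t=T$ this holds because $N_T=\{0\}$ and $W_T^*=G_T$. Assume the claim
for $t+1$ and put $p(x_t,\dots,x_T)=x_t$, so that
$$N_t\cap\ker p=\{0\}\times N_{t+1}.$$
If $N_{t+1}$ is not linear, then neither is $N_t$. Also
$\mathbf P(W_{t+1}=\emptyset)>0$, so $W_t\equiv\emptyset$ and the claim
holds.

Let $N_{t+1}$ be linear. By the induction hypothesis and (\ref{dual}), the
$\mathcal F_t$-measurable elements of $R_{t+1}$ form the set
$L^0(W_{t+1}^*,\mathcal F_t)=L^0(Y_t^*,\mathcal F_t)$. A sum
$x_t+\dots+x_T$ is $\mathcal F_t$-measurable iff its tail
$x_{t+1}+\dots+x_T$ is. Therefore, with $L_t=G_t\cap(-Y_t^*)$,
\begin{equation}\label{step}
p(N_t)=L^0(L_t,\mathcal F_t),\qquad
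R_t=L^0(G_t,\mathcal F_t)+L^0(Y_t^*,\mathcal F_t).
\end{equation}
Applying in turn Lemma 3, (M1) and Lemma 2, we get
\begin{eqnarray*}
N_t\mbox{ is linear}
&\Longleftrightarrow& L^0(L_t,\mathcal F_t)\mbox{ is linear}\\
&\Longleftrightarrow& L_t\mbox{ is linear a.s.}
\ \ \Longleftrightarrow\ \ W_t\neq\emptyset\mbox{ a.s.}
\end{eqnarray*}

By Lemma 2 and (C2), $W_t$ is empty off the $\mathcal F_t$-measurable event
$\{L_t=-L_t\}$, while on this event
$$W_t=G_t^*\cap Y_t,\qquad W_t^*=G_t+Y_t^*.$$
So $W_t$ is $\mathcal F_t$-measurable. Suppose it is nonempty a.s. Then
(\ref{step}) gives $R_t\subset L^0(W_t^*,\mathcal F_t)$. Conversely, for
$y\in L^0(W_t^*,\mathcal F_t)$ take an $\mathcal F_t$-measurable selector
$x$ of the a.s. nonempty closed map $G_t\cap(y-Y_t^*)$. Then
$y=x+(y-x)\in R_t$ by (\ref{step}). \hfill$\Box$

\medskip
{\bf 2. Robust no-arbitrage in a currency market.}
\setcounter{section}{2}
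We recall the model of \cite{S04}. A {\it bid-ask matrix}
$\Pi=(\pi^{ij})_{i,j=1}^d$ satisfies $\pi^{ij}>0$, $\pi^{ii}=1$ and
$\pi^{ij}\le\pi^{ik}\pi^{kj}$. Its {\it solvency cone} $K$ is the convex
cone generated by the basis vectors $e_i$ and the vectors
$\pi^{ij}e_i-e_j$. Thus
$$K^*=\{w\in\mathbf R^d_+:\ w_j\le\pi^{ij}w_i\ \mbox{for all }i,j\}.$$
This cone contains the rows of $\Pi$, and its nonzero elements have positive
coordinates. The inequality $w_j\le\pi^{ij}w_i$ is an equality on all of
$K^*$ if $\pi^{ij}\pi^{ji}=1$, and is strict at the $j$-th row otherwise.
Hence
\begin{equation}\label{ri}
\ri K^*=\{w\in(0,\infty)^d:\ w_j/w_i\in\ri[1/\pi^{ji},\pi^{ij}]\
\mbox{for all }i,j\}.
\end{equation}

A {\it bid-ask process} is an adapted sequence $(\Pi_t)_{t=0}^T$ of such
matrices, with solvency cones $K_t$. It is {\it arbitrage-free} if
$\sum_{t=0}^T L^0(-K_t,\mathcal F_t)$ contains no nonzero element of
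$L^0(\mathbf R^d_+,\mathcal F_T)$. It satisfies NA$^r$ if there is an
arbitrage-free bid-ask process $\widetilde\Pi$ such that a.s.
\begin{equation}\label{rob}
[1/\widetilde\pi_t^{ji},\widetilde\pi_t^{ij}]\subset
\ri[1/\pi_t^{ji},\pi_t^{ij}]\quad\mbox{for all }i,j,t.
\end{equation}

\begin{teo}[\cite{S04}, \cite{KRS03}, \cite{R08}]
The following properties of a bid-ask process are equivalent:
\begin{itemize}
\item[\rm (a)] NA$^r$ holds;
\item[\rm (b)] there is a $\mathbf P$-martingale $Z$ with
$Z_t\in L^0(\ri K_t^*,\mathcal F_t)$ for all $t$;
\item[\rm (c)] the maps $W_t$, defined by {\rm(\ref{rec})} with $G_t=K_t$,
are nonempty a.s.;
\item[\rm (d)] condition {\rm (a)} of Theorem 1 holds with $G_t=K_t$.
\end{itemize}
\end{teo}

Theorem 1 gives (c) $\Longleftrightarrow$ (d), which is the part proved in
\cite{R08}. For the rest we follow the plan suggested in \cite{R07b} and
build $Z$ forward in time.

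A point $w$ of a closed convex cone $A$ lies in $\ri A$ iff every $x\in A^*$
orthogonal to $w$ is orthogonal to all of $A$ \cite[Theorem 13.1]{R70}.
So if $(f_i)$ is a Castaing representation of a random closed convex cone
$F$, then
\begin{equation}\label{zeta}
\zeta=\sum_{i\ge 1}2^{-i}f_i/(1+|f_i|)
\end{equation}
is a bounded selector of $\ri F$.

The next lemma is a conic form of \cite[Lemma 1]{R07a}, where it is deduced
from the frictionless theorem of \cite{JS98}. We use conditional
expectations of selectors instead, in the spirit of \cite{Ra08} and
\cite[Proposition 7.1]{LM17}.

\begin{lem} Let $F$ be an $\mathcal F$-measurable map whose values are
closed convex cones in $\mathbf R^d_+$, and let
$Y=\cl(\conv\mathcal K(F,\mathcal H))$. Every
$z\in L^0((\ri Y)\setminus\{0\},\mathcal H)$ equals
$\mathbf E(z'|\mathcal H)$ for some $z'\in L^0(\ri F,\mathcal F)$.
\end{lem}
{\it Proof.} Take $(f_i)$ and $\zeta$ as in (\ref{zeta}). For a rational
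ball $B$, let $g_B$ be the first $f_i$ lying in $B$ if
$F\cap B\neq\emptyset$, and $0$ otherwise. Arrange the bounded selectors
$g_B+\zeta/k$ of $\ri F$, for all $B$ and all integers $k\ge 1$, in a
sequence $(\xi_i)$. Let $C(\omega)$ be the cone of finite nonnegative
combinations of the vectors $\eta_i=\mathbf E(\xi_i|\mathcal H)$. We show
that $\cl C=Y$ a.s.

Each member $x$ of a Castaing representation of $Y^*$ lies in $F^*$ a.s. by
(\ref{dual}), so $\langle x,\eta_i\rangle\ge 0$. Hence $C\subset Y^{**}=Y$.
On the other hand, $\mathbf E(g_B|\mathcal H)\in\cl C$, and if $B$ has
centre $c$ and radius $r$, then
$$|\mathbf E(g_B|\mathcal H)-\mu(B)c|\le\mu(B)r\quad\mbox{a.s.}$$
If $B$ meets $\mathcal K$, we may divide by $\mu(B)>0$ and see that $\cl B$
meets $\cl C$. So $\mathcal K\subset\cl C$, and $Y\subset\cl C$.

By (C1), $z\in\ri Y=\ri C\subset C$ a.s. Thus, almost surely, one of the
closed $\mathcal H$-measurable maps
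$\{\lambda\in\mathbf R^n_+:\sum_{i\le n}\lambda_i\eta_i=z\}$, $n\ge 1$, is
nonempty. Select $\lambda$ measurably from the first nonempty one, put
$\lambda_i=0$ for $i>n$, and let $z'=\sum_i\lambda_i\xi_i$. Since $z\neq 0$,
some $\lambda_i$ is positive, so $z'\in\ri F$. All terms are nonnegative, so
$\mathbf E(z'|\mathcal H)=\sum_i\lambda_i\eta_i=z$. \hfill$\Box$

\medskip
{\it Proof of Theorem 2.} (c) $\Longrightarrow$ (b). By (C2),
$\ri W_t=\ri K_t^*\cap\ri Y_t$ for $t<T$, and this set does not contain $0$.
Take a bounded $Z_0\in L^0(\ri W_0,\mathcal F_0)$ by (\ref{zeta}). Lemma 4
successively yields $Z_{t+1}\in L^0(\ri W_{t+1},\mathcal F_{t+1})$ with
$\mathbf E(Z_{t+1}|\mathcal F_t)=Z_t$. These vectors are nonnegative and
have mean $\mathbf EZ_0$, so they are integrable.

The two remaining arguments are standard (cf. \cite{S04}, \cite{KRS03}).

(b) $\Longrightarrow$ (a). Put $\widetilde\pi_t^{ij}=Z_t^j/Z_t^i$. Then
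(\ref{rob}) holds by (\ref{ri}), and $Z_t\in\widetilde K_t^*$. Let
$\theta_t=x_0+\dots+x_t$ with $x_s\in L^0(-\widetilde K_s,\mathcal F_s)$,
and suppose $\theta_T\in\mathbf R^d_+$ a.s. The values
$v_t=\langle\theta_t,Z_t\rangle$ satisfy $v_0\le 0\le v_T$ and
$v_t\le\langle\theta_{t-1},Z_t\rangle$. If $v_t\ge 0$, then taking
conditional expectations on the sets $\{|\theta_{t-1}|\le n\}$ gives
$0\le\mathbf E(v_t|\mathcal F_{t-1})\le v_{t-1}$. Going back from $T$, we
get $\mathbf Ev_T\le\mathbf Ev_0\le 0$. The coordinates of $Z_T$ are
positive, so $\theta_T=0$.

(a) $\Longrightarrow$ (d). Let $x_t\in L^0(-K_t,\mathcal F_t)$ have zero
sum, and let $\widetilde\Pi$ be as in NA$^r$. The set
$M_t=\{w\in\widetilde K_t^*:w_1=1\}$ is nonempty and compact, and it lies in
$\ri K_t^*$ by (\ref{ri}), (\ref{rob}). Put
$$\varepsilon_t=\min_{w\in M_t}\langle -x_t,w\rangle\ge 0.$$
This variable is $\mathcal F_t$-measurable by (M1). Since $M_t$ generates
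$\widetilde K_t^*$, we have $x_t+\varepsilon_te_1\in-\widetilde K_t$. These
trades add up to $(\sum_t\varepsilon_t)e_1$, so all $\varepsilon_t$ vanish
a.s. Thus $-x_t\in K_t$ is orthogonal to a point of $\ri K_t^*$, and hence
to all of $K_t^*$. This means that $x_t\in K_t\cap(-K_t)$. \hfill$\Box$

\medskip
{\bf 3. The case of a bank account.}
\setcounter{section}{3}
Let $0<S_t^{b,i}\le S_t^{a,i}$ be adapted bid and ask prices with
$S_t^{b,1}=S_t^{a,1}=1$, and let $\pi_t^{ij}=S_t^{a,j}/S_t^{b,i}$ for
$i\neq j$. Put $C_t=\prod_{i=2}^d[S_t^{b,i},S_t^{a,i}]$, $V_T=C_T$ and,
for $t<T$,
$$X_t=\cl(\conv\mathcal K(V_{t+1},\mathcal F_t)),\qquad
  V_t=\cl(\ri C_t\cap\ri X_t).$$

\begin{teo}[\cite{R08}] In this model the following are equivalent:
\begin{itemize}
\item[\rm (a)] NA$^r$ holds;
\item[\rm (b)] some process $S_t\in L^0(\ri C_t,\mathcal F_t)$ is a
martingale under a probability measure $\mathbf Q$ equivalent to
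$\mathbf P$;
\item[\rm (c)] all $V_t$ are nonempty a.s.
\end{itemize}
\end{teo}
{\it Proof.} For convex $A\subset\mathbf R^{d-1}$ let
$H(A)=\{\lambda(1,x):\lambda\ge 0,\ x\in A\}$. Then $K_t^*=H(C_t)$, and by
\cite[Corollary 6.8.1]{R70}
\begin{equation}\label{lift}
\ri H(A)=\{\lambda(1,x):\lambda>0,\ x\in\ri A\}.
\end{equation}
Conditions (b) of Theorems 2 and 3 correspond to each other by the Bayes
formula: $Z_t=Z_t^1(1,S_t)$, where $Z^1/\mathbf EZ_T^1$ is the density
process of $\mathbf Q$.

To match conditions (c), we show that $W_t=H(V_t)$ a.s. This also makes
$V_t=\{x:(1,x)\in W_t\}$ measurable. The equality holds for $t=T$; assume it
for $t+1$. If $\mathbf P(V_{t+1}=\emptyset)>0$, then $W_t$ and $V_t$ are
both empty. Otherwise Lemma 1 shows that the closed convex
$\mathcal F_t$-measurable maps $\cl H(X_t)$ and $\{x:(1,x)\in Y_t\}$ contain
$W_{t+1}$ and $V_{t+1}$ respectively. By (\ref{min}) they contain $Y_t$ and
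$X_t$ respectively, so $Y_t=\cl H(X_t)$. Now (C1) and (\ref{lift}) give
$$W_t=\cl\{\lambda(1,x):\lambda>0,\ x\in\ri C_t\cap\ri X_t\}=H(V_t),$$
where the last equality holds because $C_t$ is bounded. \hfill$\Box$

\end{document}
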